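\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\title{A Short Proof of an Upper Bound for\\ Diagonal Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Conlon's upper bound for diagonal Ramsey numbers.
Using only the Cauchy--Schwarz inequality and the Erd\H{o}s--Szekeres bound,
it yields the stronger estimate
\[r(k+1,k+1) \leq 10^9 \cdot 3.99^k.\]
\end{abstract}

\section{Introduction}

Write $r(k,l)$ for the least $n$ such that every red/blue colouring of the
edges of $K_n$ contains a red $K_k$ or a blue $K_l$. Ramsey \cite{R30} showed
that this number is finite. Erd\H{o}s and Szekeres \cite{ES35} proved the
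recursion $r(k+1,l+1) \leq r(k,l+1)+r(k+1,l)$ for $k,l \geq 1$, and with it the
bound
\begin{equation}\label{es}
r(k+1,l+1) \leq \binom{k+l}{k} \qquad (k,l \geq 0).
\end{equation}

On the diagonal, R\"odl (see \cite{GR87}) improved (\ref{es}) by a power of
$\log k$, and Thomason \cite{T88} by a power of $k$. Conlon \cite{C09} was the
first to gain a superpolynomial factor, by counting small cliques in
quasirandom colourings. His result, in which logarithms are natural, is the
following.

\begin{theorem}\label{conlon}
There is a constant $C>0$ such that, for all $k \geq 3$,
\[r(k+1,k+1) \leq k^{-C\frac{\log k}{\log\log k}} \binom{2k}{k}.\]
\end{theorem}

Sah \cite{S23} later removed the $\log\log k$. Campos, Griffiths, Morris and
Sahasrabudhe \cite{CGMS26} then proved, by a different method, that
\[r(k,k) \leq (4-\epsilon)^k\]
for some $\epsilon>0$ and all large $k$. Shorter proofs of this were found by
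Gupta, Ndiaye, Norin and Wei \cite{GNNW24}, who lowered the base to $3.8$, and
by Balister et al.\ \cite{B+26}. The base was lowered again by Lu and Wang
\cite{LW26}, by Kim and Liu \cite{KL26} and by Chen, Fan and Wang
\cite{CFW26}. Bases below $3$ have recently been announced, by arguments which
we have not examined.

Our concern is the simplicity of the proof rather than the value of the base.
We deduce Theorem~\ref{conlon} from the following estimate, which we prove
from (\ref{es}) and two short lemmas.

\begin{theorem}\label{main}
For all $k \geq 1$,
\[r(k+1,k+1) \leq 10^9 \cdot 3.99^k.\]
\end{theorem}

\section{An Outline of the Argument}

This section is informal, and the proof does not depend on it.

As in \cite{CGMS26}, we grow a red clique and a blue clique while keeping two
sets of vertices, $X$ and $Y$. New clique vertices are taken from $X$. The set
$Y$ is joined in red to the red clique, and is saved for completing that
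clique at the end. Each $x \in X$ receives a weight, namely the square of the
amount by which its red density into $Y$ exceeds a threshold just below $1/2$.
If $S$ is the total weight, then the only quantity we follow is
\[\Phi = |Y|\,S^5.\]
On $n$ vertices, with red the denser colour, $\Phi$ starts at order $n^6$.

Averaging gives a vertex $v \in X$ such that cutting $Y$ down to the red
neighbourhood of $v$ keeps about half of $Y$, or more, and does not decrease
$S$. Cutting $X$ down to the heavier of the two neighbourhoods of $v$ then
keeps about half of $S$. So we can add $v$ to one of the cliques while
dividing $\Phi$ by about $2 \cdot 2^5=64$. Over $2k$ steps this suggests
$n^6 \lesssim 64^{2k}$, which is just the classical bound $4^k$.

The estimate is tight, however, only if the two neighbourhoods of $v$ carry
equal weight. In that case there is a much cheaper move: add $v$ to the blue
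clique and leave $Y$ alone, which divides $\Phi$ by only about $32$. Balancing
the two cases replaces $64$ by $63$, and this saving outweighs the cost of
applying (\ref{es}) inside $Y$ at the end.

Most of the ingredients come from earlier work. The sets $X$ and $Y$ and the
three kinds of move go back to \cite{CGMS26}. Lemma~\ref{average} is a
weighted form of the convexity observation used there and in \cite{GNNW24}.
The use of a single potential involving a power of the excess density is due
to \cite{GNNW24}, and that of unequal exponents for the two sets to
\cite{LW26}. That the sets may overlap was noted in \cite{B+26}. The closest
works are \cite{KL26} and \cite{CFW26}, which use vertex weights to permit a
one-vertex blue move keeping all of $Y$, and which finish in the way we do.
Their potential is a maximum over weightings of both sets. In the notation of
\cite{KL26}, our $\Phi$ is what results from taking $w=5$ and $M=10$, and
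maximising with the weights on $Y$ held uniform.

What is new here is that this explicit sum of squares already beats $4^k$, and
that its analysis is one application of the Cauchy--Schwarz inequality. We do
not need the extremal weightings, the large-exponent limit or the ensuing
optimisation problem of \cite{KL26,CFW26}. Nor do we need the degree
regularisation and big blue steps of \cite{CGMS26,GNNW24}, the geometric lemma
of \cite{B+26}, or any quasirandomness. The price is a weaker base.

\section{The Excess Degrees}

Fix a red/blue colouring of the complete graph on a finite set $V$, and put
$p=0.499$. The red and blue neighbourhoods of $v$ are denoted by $N_R(v)$ and
$N_B(v)$. Neither contains $v$.

\begin{definition}
Let $X$ and $Y$ be subsets of $V$, not necessarily disjoint, with $Y$
non-empty. For $x \in V$, put
\[d(x,Y)=\frac{|N_R(x) \cap Y|}{|Y|} \qquad \mbox{and} \qquad
a_Y(x)=\max\{d(x,Y)-p,\,0\}.\]
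The \emph{weight} and the \emph{potential} of the pair $(X,Y)$ are
\[S(X,Y)=\sum_{x \in X} a_Y(x)^2 \qquad \mbox{and} \qquad
\Phi(X,Y)=|Y|\,S(X,Y)^5.\]
\end{definition}

\begin{notation}
Once a vertex $v \in X$ has been chosen, we write
\[X_R=X \cap N_R(v), \qquad X_B=X \cap N_B(v), \qquad Y_R=Y \cap N_R(v).\]
\end{notation}

The first lemma chooses the vertex.

\begin{lemma}\label{average}
If $S(X,Y)>0$, then there is a vertex $v \in X$ for which $|Y_R|>p|Y|$ and
\[\sum_{x \in X} a_Y(x)\,a_{Y_R}(x) \geq S(X,Y).\]
\end{lemma}

\begin{proof}
Write $a=a_Y$. For $y \in Y$ let $F(y)=\sum_{x \in X \cap N_R(y)} a(x)$, and
let $m$ be the mean of $F$ on $Y$. Exchanging the order of summation gives
\[\sum_{v \in X} a(v) \sum_{y \in Y \cap N_R(v)} (F(y)-m)
=\sum_{y \in Y} F(y)(F(y)-m)=\sum_{y \in Y} (F(y)-m)^2 \geq 0.\]
The numbers $a(v)$, $v \in X$, are non-negative and not all zero, so the inner
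sum on the left is non-negative for some $v \in X$ with $a(v)>0$. For this $v$
we have $|Y_R|>p|Y|$, and the mean of $F$ on $Y_R$ is at least its mean on
$Y$. The mean of $F$ on any non-empty set $Z \subseteq Y$ equals
$\sum_{x \in X} a(x)d(x,Z)$. Hence
\[\sum_{x \in X} a(x)\,a_{Y_R}(x) \geq \sum_{x \in X} a(x)(d(x,Y_R)-p)
\geq \sum_{x \in X} a(x)(d(x,Y)-p)=S(X,Y). \qedhere\]
\end{proof}

\section{The Main Lemma}

We now show that one of the three moves is always affordable.

\begin{lemma}\label{step}
If $S(X,Y) \geq 10^4$, then there is a vertex $v \in X$, with $Y_R$ non-empty,
such that at least one of the pairs
\[(X_R,Y_R), \qquad (X_B,Y_R), \qquad (X_B,Y)\]
has potential at least $\Phi(X,Y)/63$.
\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{average}, write $S=S(X,Y)$, and suppose that all
three potentials are less than $|Y|S^5/63$. Since $|Y_R|>p|Y|$, the first two
pairs give
\[S(X_R,Y_R)<(63p)^{-1/5}S \qquad \mbox{and} \qquad
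S(X_B,Y_R)<(63p)^{-1/5}S.\]
Define $\beta$ by $S(X_B,Y)=\beta S$, so that $S(X_R,Y) \leq (1-\beta)S$. The
third pair gives $\beta^5<1/63<(7/16)^5$. As $\beta(1-\beta)$ is increasing on
$[0,1/2]$, it follows that
\[\left(\sqrt{1-\beta}+\sqrt{\beta}\right)^2=1+2\sqrt{\beta(1-\beta)}
\leq 1+\frac{\sqrt{63}}{8}<1.9922.\]

Now split the sum in Lemma~\ref{average} over $\{v\}$, $X_R$ and $X_B$. The
term $x=v$ is at most $1$. Applying the Cauchy--Schwarz inequality to the other
two parts, we get
\[S \leq 1+\sqrt{S(X_R,Y)\,S(X_R,Y_R)}+\sqrt{S(X_B,Y)\,S(X_B,Y_R)}
\leq 1+\rho S,\]
where $\rho=(63p)^{-1/10}\left(\sqrt{1-\beta}+\sqrt{\beta}\right)$. But
\[\rho^{10}<\frac{1.9922^5}{63p}<\frac{31.39}{31.437}<0.999
\leq (1-10^{-4})^{10}.\]
So $\rho<1-10^{-4}$, which forces $S<10^4$, a contradiction.
\end{proof}

\section{Using the Lemma}

It remains to apply Lemma~\ref{step} for as long as we can, and then to use
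(\ref{es}) inside $Y$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=r(k+1,k+1)-1$, and fix a colouring on a set $V$ of $n$ vertices with no
monochromatic $K_{k+1}$. We may assume that $n \geq 1000$ and, by symmetry,
that at least half of the edges are red. The mean of $d(x,V)$ over $x \in V$
is then at least $(n-1)/(2n) \geq p+1/2000$, so the mean of $a_V$ is at least
$1/2000$. By Cauchy--Schwarz, $S(V,V) \geq n/2000^2$, and so
\begin{equation}\label{start}
\Phi(V,V) \geq n^6/2000^{10}.
\end{equation}

Start with $X=Y=V$ and $A=B=\emptyset$. While $S(X,Y) \geq 10^4$, replace
$(X,Y)$ by a pair supplied by Lemma~\ref{step}. Add the vertex $v$ to $A$ if
this pair is $(X_R,Y_R)$, and to $B$ otherwise. Since $v$ is always taken from
$X$, the following two properties are preserved:
\begin{enumerate}
\item $A$ is a red clique, and $X \cup Y \subseteq N_R(u)$ for every
$u \in A$;
\item $B$ is a blue clique, and $X \subseteq N_B(u)$ for every $u \in B$.
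\end{enumerate}
Each step adds a new vertex to $A$ or to $B$, and neither set can have more
than $k$ vertices. The process therefore stops, with $|A|=i \leq k$ say, after
at most $i+k$ steps.

The final set $Y$ contains no blue $K_{k+1}$ and, by the first property, no
red $K_{k-i+1}$. By (\ref{es}) and the binomial expansion of $(62+1)^{2k-i}$,
\[|Y| \leq \binom{2k-i}{k} \leq \frac{63^{2k-i}}{62^k}.\]
The final pair has $S(X,Y)<10^4$, and each step divided the potential by at
most $63$. Thus
\[\Phi(V,V) \leq 63^{i+k} \cdot 10^{20}\,|Y|
\leq 10^{20}\left(\frac{63^3}{62}\right)^k.\]
Since $63^3/62<4034<3.99^6$, comparison with (\ref{start}) gives
$n^6 \leq 1.024 \cdot 10^{53} \cdot 3.99^{6k}$. Hence
$n+1 \leq 10^9 \cdot 3.99^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conlon}]
As $\binom{2k}{k} \geq 4^k/(2k+1)$, Theorem~\ref{main} gives
\[r(k+1,k+1) \leq 10^9(2k+1)\,e^{-k/400}\binom{2k}{k}.\]
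Because $(\log k)^2/\log\log k=o(k)$, the required bound holds with $C=1$ for
all large $k$.

The finitely many remaining $k \geq 3$ are covered by decreasing $C$, provided
that (\ref{es}) is strict when $k=l \geq 3$. To see that it is, recall that
$r(3,4) \leq 9<\binom{5}{2}$ \cite{GG55}. Indeed, in a colouring of $K_9$ with
no red $K_3$ and no blue $K_4$, (\ref{es}) bounds the red degrees by $3$ and
the blue degrees by $5$, so the red graph would be $3$-regular on an odd number
of vertices. The Erd\H{o}s--Szekeres recursion then carries strictness from
$(k,l)=(2,3)$ to all $k \geq 2$ and $l \geq 3$.
\end{proof}

The bound of Theorem~\ref{conlon} also holds for $k=2$, where it follows from
(\ref{es}) because $\log\log 2<0$.

\end{document}
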